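\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\PW}{PW}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title[Sharp boundary-weighted Fourier inequalities]{Sharp Boundary-Weighted Fourier Inequalities in Two and Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a bounded convex domain $\Omega\subset\R^n$, we study the inequalities
\[
\int_\Omega\frac{|\hat f(\xi)|^p}{\omega_\Omega(\xi)^d}\,d\xi\le C\|f\|_{L^q}^p,
\qquad \supp\hat f\subset\overline\Omega,
\]
where $\omega_\Omega(\xi)=|\Omega\cap(2\xi-\Omega)|$. We determine all valid triples $(p,q,d)$, endpoints included, for the disc and for the ball in $\R^3$. In higher dimensions the same description follows from the Kakeya conjecture, with no use of restriction estimates. For every bounded convex domain in $\R^2$ or $\R^3$ we find the exact threshold for $d$. We also prove, in every dimension, that Hankel operators of Schatten class $S^p$ on the Paley--Wiener space of the ball have bounded symbols when $p<4$. This is known to fail when $p>4$.
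\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open convex set, and put
\[
\PW^q(\Omega)=\{f\in L^q(\R^n):\supp\hat f\subset\overline\Omega\},
\qquad \omega_\Omega(\xi)=|\Omega\cap(2\xi-\Omega)|.
\]
This article concerns the $(p,q,d)$ boundary-weighted Fourier inequality
\begin{equation}\label{main}
\int_\Omega\frac{|\hat f(\xi)|^p}{\omega_\Omega(\xi)^d}\,d\xi\le C\|f\|_q^p,
\qquad f\in\PW^q(\Omega),
\end{equation}
where $1\le p,q<\infty$ and $d\in\R$. It was introduced by Bampouras and Perfekt \cite{BP}, who showed that it requires
\begin{equation}\label{nec}
q\le2,\qquad p\le q',\qquad d\le d_c=1+\frac pq-p.
\end{equation}
They settled the case $q=2$, so we assume from now on that $1\le q<2$. They also treated polyhedra completely, and the unit ball $B$ when $p\ge2$. Bampouras \cite{Ba2} has since proved the $(2,1,1)$ inequality for all convex domains.

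For the ball and $p<2$, three facts about the diagonal $p=q$ were obtained in \cite[Theorems 1.4--1.6]{BP}. The critical inequality $d=d_c=2-q$ fails. The subcritical inequalities $d<2-q$ imply that Kakeya sets have full Minkowski dimension. If $q\ge 2n/(n+1)$, they follow from the restriction conjecture. The last fact covers the disc for $q\ge4/3$ and, by the restriction theorem in the recent preprint \cite{OAI}, the ball in $\R^3$ for $q\ge3/2$. This approach cannot reach smaller $q$: it does not use the support of $\hat f$, and without the support condition $d<2/(n+1)$ is necessary. In particular, it leaves the full range $d<1$ of Hardy-type inequalities $(1,1,d)$ undecided even for the disc.

We show that, because of the support condition, the Kakeya conjecture is all that is needed. We use it in the following form, where a $\delta$-tube is the $\delta$-neighbourhood of a unit segment.
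\begin{itemize}[leftmargin=3.5em]
\item[$(\mathrm K_n)$] For every $\gamma>0$ there is $\nu>0$ such that the following holds for small $\delta$. If $\mathbb T$ is a family of $\delta$-tubes in $\R^n$ with $\delta$-separated directions, and $|E\cap\mathsf T|\ge\delta^\nu|\mathsf T|$ for all $\mathsf T\in\mathbb T$, then $|E|\ge\delta^\gamma\sum_{\mathbb T}|\mathsf T|$.
\end{itemize}
This is a theorem of C\'ordoba \cite{Co} for $n=2$, and of Wang and Zahl \cite{WZ} for $n=3$.

\begin{theo}\label{thm:ball}
Let $n=2$ or $n=3$, or more generally suppose that $(\mathrm K_n)$ holds. Let $1\le q<2$ and $1\le p<\infty$. Then \eqref{main} holds for the ball $B\subset\R^n$ if and only if one of the following is true.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $q<p\le q'$ and $d\le d_c$.
\item $p\le q$ and $\displaystyle d<d_c-\frac{(n-1)(q-p)}{(n+1)q}$.
\end{enumerate}
\end{theo}

Thus the subcritical diagonal inequalities lie between two standard forms of the Kakeya conjecture. Part of the new range is unconditional in every dimension.

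\begin{theo}\label{thm:alln}
Let $n\ge2$, $1\le q<2$ and $\frac{4q}{q+2}<p\le q'$, $p<\infty$. Then the critical $(p,q,d_c)$ inequality holds for $B\subset\R^n$.
\end{theo}

Our method needs neither smoothness nor curvature. For a general domain, let
\[
s(\Omega)=\sup\{s:\omega_\Omega^{-s}\in L^1(\Omega)\},\qquad
d_*=d_c-(1-s(\Omega))\max\Bigl(1-\frac pq,0\Bigr).
\]
Since $\omega_B(\xi)\approx(1-|\xi|)^{(n+1)/2}$, we have $s(B)=2/(n+1)$.

\begin{theo}\label{thm:general}
Let $\Omega$ be any bounded open convex set in $\R^2$ or $\R^3$, and let $1\le q<2$ and $1\le p\le q'$, $p<\infty$. Then \eqref{main} holds for $d<d_*$ and fails for $d>d_*$. If $p\ge\frac{4q}{q+2}$, the same is true in every dimension.
\end{theo}

Our last result concerns Hankel operators, defined in Section~\ref{sec:hankel}. Answering a question of Brevig and Perfekt \cite{BrP}, it was shown in \cite{BP} that Hankel operators in $S^2(\PW^2(B))$ have bounded symbols. For $S^p$ with $p>4$ this is false \cite{Ba1}. We prove that the threshold is $4$.

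\begin{theo}\label{thm:nehari}
Let $n\ge2$ and $1\le p<4$. Every Hankel operator in $S^p(\PW^2(B))$ has a bounded symbol.
\end{theo}

We do not decide the case $p=4$ of Theorem~\ref{thm:nehari}, or the case $d=d_*$ for general domains. For $n\ge4$, Theorem~\ref{thm:ball} remains conditional.

All four theorems rest on Theorem~\ref{thm:orth}, a form of Plancherel's theorem in which a set $E$ is deleted. Decompose $f\in\PW^2(\Omega)$ into wave packets. Up to a small loss, the packets in which $E$ has low density have total energy at most $\int_{E^c}|f|^2$, even if $f$ is polynomially larger on $E$. When $E$ is a superlevel set of $|f|$, the other packets can be counted by a Kakeya estimate.

The closest antecedent of Theorem~\ref{thm:orth} that we know is Yudin's theorem; see Fournier \cite{Fo}. It bounds, in $\ell^2$, the Fourier coefficients on the boundary of a strictly convex planar set containing the spectrum of a periodic $L^1$ function. Our proof adapts several known devices: analytic cut-off functions from the interpolation theory of Hardy spaces \cite{Ki}, a high--low decomposition in the spirit of \cite{GSW}, the reduction to lower dimensions of Bourgain and Guth \cite{BG}, and the localization by iteration used for refined decoupling \cite{GIOW}.

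\subsection{Organization}
Section~\ref{sec:geom} sets up the geometry, and Section~\ref{sec:orth} proves the orthogonality theorem. Section~\ref{sec:kakeya} contains the Kakeya-type estimates. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}, Theorems~\ref{thm:ball} and~\ref{thm:alln} in Section~\ref{sec:ball}, and Theorem~\ref{thm:nehari} in Section~\ref{sec:hankel}. We use the normalization $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$.

\section{The geometry of convex sets}\label{sec:geom}

In this section and the next we also allow $n=1$.

\subsection{Macbeath regions and their polars}
Put $D_y(\xi)=\xi\cdot y-\inf_{\zeta\in\Omega}\zeta\cdot y$. For $\xi\in\Omega$ define
\[
\Lambda_\xi=\{y:D_y(\xi)\le1\},\quad T_\xi=\conv(\Lambda_\xi\cup-\Lambda_\xi),\quad
\|\eta\|_\xi=\max_{y\in T_\xi}\eta\cdot y=\max_{y\ne0}\frac{|\eta\cdot y|}{D_y(\xi)}.
\]
The open unit ball of this norm about $\xi$ is the Macbeath region $\Omega\cap(2\xi-\Omega)$. Hence $|T_\xi|\approx\omega_\Omega(\xi)^{-1}$ by John's theorem. Let
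\begin{equation}\label{Delta}
\Delta(\xi,\xi')=\max_{y\ne0}\max\Bigl(\frac{D_y(\xi)}{D_y(\xi')},\frac{D_y(\xi')}{D_y(\xi)}\Bigr)
=1+\max(\|\xi-\xi'\|_\xi,\|\xi-\xi'\|_{\xi'}).
\end{equation}
Then $\log\Delta$ is a metric (Thompson's metric), its balls are convex, and $\Lambda_{\xi'}\subset\Delta(\xi,\xi')\Lambda_\xi$. The \emph{diameter} of $X\subset\Omega$ will mean $\sup_{X\times X}\Delta$. We call $X$ \emph{separated} if $\Delta\ge1+c$ for distinct points of $X$, with $c>0$ fixed.

Write $\Lambda_\xi(s)=\{y:y+sT_\xi\subset\Lambda_\xi\}$ and $\sigma=1/(4n)$. The centre $y_\xi$ of the John ellipsoid of $\Lambda_\xi$ lies in $\Lambda_\xi(2\sigma)$, so that
\[
C_\xi:=y_\xi+\sigma T_\xi\subset\Lambda_\xi(\sigma).
\]

\begin{lm}\label{lm:geom}
Let $X\subset\Omega$ be separated and $0<s\le1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $X$ has diameter $\rho$, then $\#X\lesssim\rho^{2n}$. If $n=1$, then $\#X\lesssim1+\log\rho$.
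\item If $\xi,\xi'\in\Omega$ and $y\in\Lambda_\xi(s)$, then $\|\xi'-\xi\|_\xi\le(1+D_y(\xi'))/s$.
\item Every point lies in $O(s^{-2n})$ of the sets $\Lambda_\xi(s)$, $\xi\in X$.
\end{enumerate}
\end{lm}

\begin{proof}
In the norm attached to any of its points, $X$ is $c/\rho$-separated and lies in a ball of radius $\rho$. For $\Omega=(0,1)$, the metric $\log\Delta$ is comparable to the distance in the variable $\log(\xi/(1-\xi))$. This gives (a). For $z\in T_\xi$,
\[
0\le D_{y-sz}(\xi')=D_{y-sz}(\xi)+(\xi'-\xi)\cdot(y-sz)\le1+D_y(\xi')-s(\xi'-\xi)\cdot z,
\]
which is (b). If $\Lambda_\xi(s)$ meets $\Lambda_{\xi'}(s)$, then $\Delta(\xi,\xi')\le3/s$ by (b), so (c) follows from (a).
\end{proof}

\subsection{Systems of bumps}
A \emph{bump at} $\xi\in\Omega$ is a smooth function $\chi$, supported in $\{\Delta(\xi,\cdot)\le C\}$, whose derivatives of each order $k$ with respect to $\|\cdot\|_\xi$ are bounded by a constant $C_k$. Then $\|\F^{-1}\chi\|_1\lesssim1$, and $\F^{-1}\chi$ has mass $O_k(\rho^{-k})$ outside $\rho T_\xi$. For every fixed $C$, mollification gives a bump equal to $1$ on $\{\Delta(\xi,\cdot)\le C\}$. If $D_y(\xi)\lesssim1$, then $\chi e^{D_y}$ is again a bump at $\xi$.

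An \emph{$N$-system} in $\Omega$ is a separated set $X$ of diameter $O(N)$, together with a bump $\chi_\xi$ at each $\xi\in X$. We write $f_\xi=\F^{-1}(\chi_\xi\hat f)$. The supports have bounded overlap, so
\begin{equation}\label{planch}
\sum_{\xi\in X}\|f_\xi\|_2^2\lesssim\|f\|_2^2,\qquad f\in L^2(\R^n).
\end{equation}
Statements about systems are asserted for every choice of the constants in these definitions. Implied constants may depend on that choice, but not otherwise on $\Omega$ or $X$.

The \emph{centre} $o$ of an $N$-system is the centroid of $\conv X$. A nonnegative affine function on $\conv X$ is at most $n+1$ times its value at $o$. Therefore
\begin{equation}\label{centre}
N^{-1}D_y(o)\lesssim D_y(\xi)\lesssim D_y(o),\qquad \xi\in X,\ y\in\R^n.
\end{equation}

Systems can be factored through a larger convex set $\Omega'$. We mark objects attached to $\Omega'$ with a prime.

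\begin{lm}\label{lm:factor}
Let $X$ be an $N$-system in $\Omega$, and $N=KM$ with $K,M\ge1$. There are a $K$-system $X'$ in a convex set $\Omega'\supset\Omega$ and a partition of $X$ into $M$-systems $X_\tau$ in $\Omega$, $\tau\in X'$, such that
\[
\chi'_\tau=1\text{ on }\supp\chi_\xi,\qquad \tfrac12T'_\tau\subset T_\xi\subset CMT'_\tau,\qquad \xi\in X_\tau.
\]
\end{lm}

\begin{proof}
Let $\Omega'=\Omega+K^{-1}(\Omega-o)$. Then $D'_y=D_y+D_y(o)/K$, so $\Delta'\le\Delta$. By \eqref{centre}, $X$ has diameter $O(K)$ in $\Omega'$, and $D_y\le D'_y\lesssim MD_y$ on $X$. Let $X'$ be a maximal subset of $X$ with $\Delta'\ge2$ between distinct points. Assign each $\xi\in X$ to some $\tau\in X'$ with $\Delta'(\xi,\tau)<2$. For $\xi\in X_\tau$ we then have $\frac12D_y(\xi)\le D'_y(\tau)\lesssim MD_y(\xi)$. This gives the inclusions and shows that $X_\tau$ has diameter $O(M)$ in $\Omega$. Finally, $\Delta'(\tau,\cdot)\lesssim1$ on $\supp\chi_\xi$, so the required bumps exist.
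\end{proof}

\subsection{Analyticity along lines}
Let $y\ne0$, and let $f\in L^2$ have spectrum in the half-space $\{D_y\ge0\}$. For almost every $x$, the function $t\mapsto e^{itD_y(0)}f(x+ty)$ belongs to the Hardy space $H^2$ of the upper half-plane. Its value at $t=i$ is $\mathcal A_yf(x)$, where
\[
\mathcal A_yf=\F^{-1}(e^{-D_y}\hat f).
\]
This has two consequences. First, suppose that $F\in L^\infty$ and that $t\mapsto F(x+ty)$ is in $H^\infty$ for almost every $x$, with value $F^+(x)$ at $t=i$. Then $fF$ has spectrum in the same half-space, and
\begin{equation}\label{mult}
\mathcal A_y(fF)=F^+\mathcal A_yf.
\end{equation}
Second, $\log|\mathcal A_yf|\le\mu_y*\log|f|$, where $\mu_y$ is the image of $dt/\pi(1+t^2)$ under $t\mapsto ty$.

Given $\xi\in\Omega$, choose $y_1,\dots,y_n\in\Lambda_\xi$ with $|\det(y_1,\dots,y_n)|$ maximal. By Cramer's rule, $T_\xi\subset\{\sum t_jy_j:|t_j|\le1\}\subset nT_\xi$. Put
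\[
\mathcal P_\xi=\mathcal A_{y_1}\cdots\mathcal A_{y_n},\qquad P_\xi=\mu_{y_1}*\dots*\mu_{y_n}.
\]
Then $P_\xi$ is an even probability density, and
\begin{equation}\label{kernel}
P_\xi\lesssim|T_\xi|^{-1},\qquad \int_{(\rho T_\xi)^c}P_\xi\lesssim\rho^{-1},\qquad 0\le\hat P_\xi(\eta)\le e^{-\|\eta\|_\xi}.
\end{equation}
By Jensen's inequality, for $f\in\PW^2(\Omega)$, $s>0$ and bounded real $\phi$,
\begin{equation}\label{jensen}
|\mathcal P_\xi f|^s\,e^{-P_\xi*\phi}\le P_\xi*(|f|^se^{-\phi}).
\end{equation}

\section{Orthogonality outside an exceptional set}\label{sec:orth}

Given $N$, $\epsilon>0$ and a measurable set $E\subset\R^n$, let
\[
E[\xi]=\{x:|E\cap(x+N^\epsilon T_\xi)|\ge N^{-\epsilon}|T_\xi|\}.
\]
This set increases with $E$, $N$ and $\epsilon$. Implied constants may depend on $\epsilon$ and on the exponent $A$ below. We write $a\lessapprox b$ for $a\lesssim N^{C\epsilon}b$, where $C$ depends only on $n$. By Chebyshev's inequality, $|E[\xi]|\lessapprox|E|$.

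\begin{theo}\label{thm:orth}
Let $\epsilon,A>0$. For every $N$-system $X$ in $\Omega$, every measurable $E$, and every $f\in\PW^2(\Omega)$,
\[
\sum_{\xi\in X}\int_{E[\xi]^c}|f_\xi|^2\lesssim N^\epsilon\int_{E^c}|f|^2+N^{-A}\|f\|_2^2.
\]
\end{theo}

By \eqref{planch} we may assume that $N$ is large. We call a term \emph{negligible} if it is $O(N^{-A}\|f\|_2^2)$ with $A$ at our disposal. A sum of $N^{O(1)}$ such terms is negligible. We begin with a single bump.

\begin{lm}\label{lm:one}
For a bump at $\xi$ and $f\in\PW^2(\Omega)$,
\[
\int_{E[\xi]^c}|f_\xi|^2\lesssim\int_{E^c}|f|^2+N^{-A}\|f\|_2^2.
\]
\end{lm}

\begin{proof}
We have $f_\xi=\kappa*g$, where $g=\mathcal P_\xi f$ and $\hat\kappa$ is a bump at $\xi$. Let $\phi=A(\log N)\one_E$ and $T=\frac12N^\epsilon T_\xi$. If $x\notin E[\xi]$, then \eqref{kernel} gives $P_\xi*\one_E\lesssim N^{-\epsilon}$ on $x+T$, so $P_\xi*\phi\lesssim1$ there. By Cauchy--Schwarz and \eqref{jensen},
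\[
|f_\xi(x)|^2\lesssim|\kappa|*P_\xi*(|f|^2e^{-\phi})(x)+(|\kappa|\one_{T^c})*|g|^2(x).
\]
Now integrate in $x$.
\end{proof}

For $\alpha\ge0$, consider the inequality
\begin{equation}\label{Salpha}
\sum_{\xi\in X}\int_{E_\xi^c}|f_\xi|^2\lesssim N^{\alpha+\epsilon}\int_{E^c}|f|^2+N^{-A}\|f\|_2^2,\qquad f\in\PW^2(\Omega).
\end{equation}
We use two statements, each to hold for all $\epsilon$, $A$, $\Omega$, $N$-systems $X$, and sets $E$.
\begin{itemize}[leftmargin=4em]
\item[$\mathrm S(\alpha)$:] Inequality \eqref{Salpha} holds with $E_\xi=E[\xi]$.
\item[$\mathrm R(\alpha)$:] Inequality \eqref{Salpha} holds with some sets $E_\xi$ such that $|E_\xi|\lesssim N^\epsilon|E|$.
\end{itemize}
We first show that the weaker statement implies the stronger one. We then use the explicit form of the sets in $\mathrm S(\alpha)$ to lower the exponent.

\subsection{Localization}

\begin{lm}\label{lm:local}
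$\mathrm R(\alpha)$ implies $\mathrm S(\alpha)$.
\end{lm}

\begin{proof}
Let $\mathrm R_t$ be the statement that \eqref{Salpha} always holds with some sets $E_\xi$ such that
\begin{equation}\label{transport}
|E_\xi\cap U|\lesssim N^\epsilon|E\cap(U+CN^tT_\xi)|\qquad\text{for all open }U\subset\R^n.
\end{equation}

\emph{Step 1: $\mathrm R_2$ holds.}
By \eqref{centre} and a linear change of variables, we may assume that $cB\subset T_\xi\subset CNB$ for $\xi\in X$. Replacing $\Omega$ by $\widetilde\Omega=\Omega+N^{-1}B$ adds $|y|/N$ to $D_y$, and $|y|/N\lesssim D_y$ on $X$. Hence $X$, with the same bumps, is an $N$-system in $\widetilde\Omega$.

Tile $\R^n$ by cubes $Q$ of side $N^2$. Fix a Schwartz function $\varphi$ with $\int\varphi=1$ and $\supp\hat\varphi\subset B$, and put $G_Q=\one_{3Q}*N^{-n}\varphi(\cdot/N)$. Then $fG_Q\in\PW^2(\widetilde\Omega)$ and, for every $k$,
\[
\sum_Q|G_Q|^2\lesssim1,\qquad \sum_Q|G_Q|^2\one_{(4Q)^c}\lesssim N^{-k},\qquad |G_Q-1|\lesssim N^{-k}\text{ on }2Q.
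\]
The last bound and the decay of $\F^{-1}\chi_\xi$ show that $\sum_Q\int_Q|f_\xi-(fG_Q)_\xi|^2$ is negligible. Apply $\mathrm R(\alpha)$ in $\widetilde\Omega$ to $E\cap4Q$ and $fG_Q$, obtaining sets $E_{\xi,Q}$. Summing over $Q$ gives \eqref{Salpha} with $E_\xi=\bigcup_Q(E_{\xi,Q}\cap Q)$. Moreover,
\[
|E_\xi\cap U|\lesssim N^\epsilon\sum_{Q\cap U\ne\emptyset}|E\cap4Q|\lesssim N^\epsilon|E\cap(U+CN^2T_\xi)|.
\]

\emph{Step 2: $\mathrm R_t$ implies $\mathrm R_{t/2}$.}
Use Lemma~\ref{lm:factor} with $K=M=N^{1/2}$. Apply $\mathrm R_t$ to $X'$, $E$ and $f$, obtaining sets $E'_\tau$. Then apply it to each $X_\tau$, with the set $E'_\tau$ and the function $f'_\tau\in\PW^2(\Omega)$. Since $(f'_\tau)_\xi=f_\xi$, the two inequalities combine to \eqref{Salpha}. Since $T'_\tau\subset2T_\xi$, the two instances of \eqref{transport} combine to \eqref{transport} with $t/2$ in place of $t$. Thus $\mathrm R_t$ holds for all $t>0$.

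\emph{Step 3.}
Choose bumps $\tilde\chi_\xi$ equal to $1$ on $\supp\chi_\xi$. Apply $\mathrm R_{\epsilon/2}$ to them, with $\epsilon/4$ in place of $\epsilon$, obtaining sets $E_\xi$. Then apply Lemma~\ref{lm:one}, with $\epsilon/2$ in place of $\epsilon$, to $\F^{-1}(\tilde\chi_\xi\hat f)$ and $E_\xi$. This yields \eqref{Salpha} with the exceptional sets
\[
\{x:|E_\xi\cap(x+N^{\epsilon/2}T_\xi)|\ge N^{-\epsilon/2}|T_\xi|\}.
\]
At such a point $x$, \eqref{transport} gives $|E\cap(x+CN^{\epsilon/2}T_\xi)|\gtrsim N^{-3\epsilon/4}|T_\xi|$. Hence $x\in E[\xi]$ when $N$ is large.
\end{proof}

\subsection{Lowering the exponent}

\begin{lm}\label{lm:gain}
Let $n\ge2$ and $\alpha>0$, and suppose that Theorem~\ref{thm:orth} holds in dimension $n-1$. Then $\mathrm S(\alpha)$ implies $\mathrm R(\tilde\alpha)$, where $1/\tilde\alpha=1/\alpha+1/(6n)$.
\end{lm}

\begin{proof}
We may assume that $0<|E|<\infty$. Since $\epsilon$ is arbitrary, losses of $N^{C\epsilon}$ are harmless. Write $N=KM$ with $K^\alpha=M^{6n}=N^{\tilde\alpha}$, and apply Lemma~\ref{lm:factor}. For $\tau\in X'$ put
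\[
\Sigma_\tau=\conv\bigcup_{\xi\in X_\tau}C_\xi,\qquad
Z_\tau=\{\eta:\eta\cdot y=0\text{ for some }y\in\Sigma_\tau\}.
\]
Call $\tau$ \emph{good} if
\begin{equation}\label{good}
\int_{Z_\tau}|\hat\one_E|^2\le M^{-2n}\int_{\R^n}|\hat\one_E|^2,
\end{equation}
and \emph{bad} otherwise.

\emph{The good indices.} By $\mathrm S(\alpha)$,
\begin{equation}\label{first}
\sum_{\tau\in X'}\int_{E[\tau]^c}|f'_\tau|^2\lessapprox K^\alpha\int_{E^c}|f|^2+\text{negligible},
\end{equation}
where $E[\tau]$ is formed with $T'_\tau$. We show that for good $\tau$ one can pass from $f'_\tau$ to the functions $f_\xi$, $\xi\in X_\tau$, with no further loss.

Fix a good $\tau$ and let $g=f'_\tau$. Note that $0\notin\Sigma_\tau$, so $y_\xi\ne0$ for $\xi\in X_\tau$. Let $w\ge0$ be a smooth cut-off adapted to $N^\epsilon T'_\tau$, with $w\ge1$ on this set, and put $\psi=N^{2\epsilon}|T'_\tau|^{-1}\one_E*w$. Then
\begin{equation}\label{psi}
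\psi\ge0,\qquad \psi\ge N^\epsilon\text{ on }E[\tau],\qquad
|\hat\psi(\eta)|\lessapprox(1+\|\eta\|'_\tau)^{-n}|\hat\one_E(\eta)|.
\end{equation}
For $\xi\in X_\tau$ and a large integer $k=k(\epsilon,A,n)$, define
\[
\hat\Phi_\xi=2\one_{\{\eta\cdot y_\xi>0\}}\hat\psi,\qquad
\hat\Phi^+_\xi=e^{-\eta\cdot y_\xi}\hat\Phi_\xi,\qquad
F_\xi=1-(1-e^{-\Phi_\xi})^k.
\]
On almost every line, $t\mapsto\Phi_\xi(x+ty_\xi)$ is in $H^2$, has real part $\psi\ge0$, and takes the value $\Phi^+_\xi(x)$ at $t=i$. So \eqref{mult} applies to $F_\xi$. Fix $\xi_0\in X_\tau$. As $|e^{-\Phi_\xi}|=e^{-\psi}\le1$,
\begin{equation}\label{Fbounds}
|F_\xi|\lesssim e^{-\psi},\qquad |F_\xi-F_{\xi_0}|\lesssim e^{-\psi}|\Phi_\xi-\Phi_{\xi_0}|.
\end{equation}
Let $\hat\kappa_\xi=\chi_\xi e^{D_{y_\xi}}$, a bump at $\xi$. By \eqref{mult},
\begin{equation}\label{three}
f_\xi=g_\xi=(gF_{\xi_0})_\xi+\bigl(g(F_\xi-F_{\xi_0})\bigr)_\xi
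+\kappa_\xi*\bigl((1-e^{-\Phi_\xi^+})^k\mathcal A_{y_\xi}g\bigr).
\end{equation}
We take
\[
E_\xi=\bigl\{|\F^{-1}\chi_\xi|*|\Phi_\xi-\Phi_{\xi_0}|^2>M^{-2n}\bigr\}
\cup\Bigl\{x:\sup_{x+N^\epsilon T_\xi}|\Phi_\xi^+|>N^{-\epsilon}\Bigr\}.
\]

Let us check that $|E_\xi|\lessapprox|E|$. The spectrum of $\Phi_\xi-\Phi_{\xi_0}$ lies in $Z_\tau$, so $\|\Phi_\xi-\Phi_{\xi_0}\|_2^2\lessapprox M^{-2n}|E|$ by \eqref{good} and \eqref{psi}. This bounds the first set. For the second, Sobolev's inequality on translates of $T_\xi$ gives
\[
\int\sup_{x+N^\epsilon T_\xi}|\Phi_\xi^+|^2\,dx\lessapprox
\int(1+\|\eta\|_\xi)^{2n}e^{-2|\eta\cdot y_\xi|}|\hat\psi(\eta)|^2\,d\eta.
\]
If $\eta\notin Z_\tau$, then $\eta^\perp$ misses $C_\xi$, so $|\eta\cdot y_\xi|\ge\sigma\|\eta\|_\xi$ and the integrand is $\lessapprox|\hat\one_E|^2$. On $Z_\tau$ it is $\lessapprox M^{2n}|\hat\one_E|^2$, since $\|\eta\|_\xi\lesssim M\|\eta\|'_\tau$. By \eqref{good} the integral is $\lessapprox|E|$, as required.

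We now estimate the three terms of \eqref{three} on $E_\xi^c$. For the first, use \eqref{planch} and \eqref{Fbounds}. By Cauchy--Schwarz and \eqref{Fbounds}, the squared modulus of the second is
\[
\lesssim M^{-2n}\,|\F^{-1}\chi_\xi|*(|g|^2e^{-2\psi}),
\]
and $\#X_\tau\lesssim M^{2n}$. The third has norm $O(N^{-k\epsilon}\|g\|_2)$ in $L^2(E_\xi^c)$, because $|1-e^{-\Phi_\xi^+}|\le\min(2,|\Phi_\xi^+|)$ and $\kappa_\xi$ has mass $O(N^{-k\epsilon})$ outside $N^\epsilon T_\xi$. Altogether, up to negligible terms,
\[
\sum_{\xi\in X_\tau}\int_{E_\xi^c}|f_\xi|^2\lesssim\int|g|^2e^{-2\psi}\lesssim\int_{E[\tau]^c}|f'_\tau|^2.
\]
By \eqref{first}, the good indices contribute $\lessapprox K^\alpha\int_{E^c}|f|^2$ and a negligible term.

\emph{The bad indices.} Draw $CM^{2n}\log N$ independent points with density proportional to $|\hat\one_E|^2$. Since $\#X'\le N^{O(1)}$, with positive probability every bad $Z_\tau$ contains one of them, if $C$ is large. It therefore suffices to fix $\eta\ne0$ and to treat
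\[
X^\eta=\bigcup_{\tau:\ \eta\in Z_\tau}X_\tau
\]
with a loss $\lessapprox M^{4n}$.

Let $\pi$ be the orthogonal projection onto $\Pi=\eta^\perp$. Suppose that $X_\tau$ has diameter $\rho\lesssim M$. For $\xi,\xi'\in X_\tau$,
\[
C_{\xi'}+\sigma\rho^{-1}T_\xi\subset\Lambda_{\xi'}\subset\rho\Lambda_\xi,
\]
and so $\rho^{-1}\Sigma_\tau\subset\Lambda_\xi(\sigma\rho^{-2})$ by convexity. Consequently
\begin{equation}\label{meets}
\Pi\cap\Lambda_\xi(cM^{-2})\ne\emptyset,\qquad \xi\in X^\eta.
\end{equation}
For $y\in\Pi$, the function $D_y$ of $\Omega$ is the composition of $\pi$ with the function $D_y$ of $\pi\Omega$. Thus $\pi$ does not increase $\Delta$. Choose a maximal subset $\{\zeta\}$ of $\pi X^\eta$ with $\Delta\ge2$ in $\pi\Omega$ between distinct points. Assign each $\xi\in X^\eta$ to some $\zeta$ with $\Delta(\pi\xi,\zeta)<2$. If $\xi$ and $\xi'$ are assigned to the same $\zeta$, and $y$ lies in the set \eqref{meets}, then $D_y(\xi')\le4D_y(\xi)\le4$. By Lemma~\ref{lm:geom}(b) and symmetry, $\Delta(\xi,\xi')\lesssim M^2$. So $O(M^{4n})$ points are assigned to each $\zeta$.

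Choose bumps $\chi_\zeta$ in $\pi\Omega$ such that $\chi_\zeta\circ\pi=1$ on $\supp\chi_\xi$ whenever $\xi$ is assigned to $\zeta$. They form an $N$-system in $\pi\Omega$. Let $f^\zeta=\F^{-1}((\chi_\zeta\circ\pi)\hat f)\in\PW^2(\Omega)$. The restriction of $f$ to almost every translate of $\Pi$ lies in $\PW^2(\pi\Omega)$. Applying Theorem~\ref{thm:orth} on each translate and integrating, we get sets $E_\zeta$ with $|E_\zeta|\lessapprox|E|$ and
\[
\sum_\zeta\int_{E_\zeta^c}|f^\zeta|^2\lessapprox\int_{E^c}|f|^2+\text{negligible}.
\]
Finally, if $\xi$ is assigned to $\zeta$, put $E_\xi=E_\zeta[\xi]$ and apply Lemma~\ref{lm:one} to $f_\xi=(f^\zeta)_\xi$. Summing over $\xi$ costs a factor $O(M^{4n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orth}]
We use induction on $n$. Lemmas~\ref{lm:geom}(a) and~\ref{lm:one} give the theorem for $n=1$, and give $\mathrm S(2n)$ in general. By repeated use of Lemmas~\ref{lm:gain} and~\ref{lm:local}, $\mathrm S(\alpha)$ holds for every $\alpha>0$. The theorem follows from $\mathrm S(\epsilon/2)$, applied with $\epsilon/2$ in place of $\epsilon$.
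\end{proof}

\section{Kakeya-type estimates}\label{sec:kakeya}

We next estimate the sets $E[\xi]$. The first lemma is a version, for the bodies $T_\xi$, of the classical argument based on the fact that two points determine a line; compare \cite{Ch}.

\begin{lm}\label{lm:twopoint}
For every $N$-system, $\sum_{\xi\in X}|T_\xi|\,|E[\xi]|\lessapprox|E|^2$.
\end{lm}

\begin{proof}
Assume $|E|<\infty$ and let $h(z)=|E\cap(E+z)|$, so that $\int h=|E|^2$. Fix $\xi$, and put $U=E[\xi]+N^\epsilon T_\xi$, a set of finite measure. For $y\in C_\xi$ let
\[
u(x)=\int_0^1\one_{E\cap U}(x+ty)\,dt.
\]
For $x\in U$, the mean of $u$ over $x+3N^\epsilon T_\xi$ is $\gtrsim N^{-(n+1)\epsilon}$. Hence, with $s=cN^{-2(n+1)\epsilon}$,
\[
4s|U|\le\|u\|_2^2\le2s|U|+2\int_s^1h(ty)\,dt.
\]
Integrate over $y\in C_\xi$. Since $tC_\xi\subset\Lambda_\xi(s\sigma)$ for $s\le t\le1$, we obtain $|T_\xi||U|\lessapprox\int_{\Lambda_\xi(s\sigma)}h$. Now sum over $\xi$, using Lemma~\ref{lm:geom}(c).
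\end{proof}

Say that $\Omega$ has \emph{overlap exponent} $\beta$ if, for every $\gamma>0$ and all sufficiently small $\epsilon>0$,
\begin{equation}\label{overlap}
\sum_{\xi\in X:\ E[\xi]\ne\emptyset}|T_\xi|\lesssim N^\gamma(\#X)^\beta|E|
\end{equation}
for all $N$-systems $X$ in $\Omega$ and all $E$.

We use the Wang--Zahl theorem in the form of \cite[Theorem 1.1]{GWZ}. For every $\gamma>0$ there is $\nu>0$ such that the following holds for small $\delta$. If a family $\mathbb T$ of $\delta$-tubes in $\R^3$ satisfies
\begin{equation}\label{WZ}
\sum_{\mathsf T\subset W}|\mathsf T|\le\delta^{-\nu}|W|\ \text{ for all convex }W,
\qquad \sum_{\mathbb T}|E\cap\mathsf T|\ge\delta^\nu\sum_{\mathbb T}|\mathsf T|,
\end{equation}
then $|E|\ge\delta^\gamma\sum_{\mathbb T}|\mathsf T|$. Convex sets other than tubes are also treated in \cite{WZ,GWZ}; we deduce what we need directly from this statement.

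We also record the geometry of the ball. Let $1/2\le|\xi|,|\xi'|<1$, $r=1-|\xi|$, $r'=1-|\xi'|$, and let $\vartheta$ be the angle between $\xi$ and $\xi'$. Then $D_y(\xi)\approx|y|(r+\angle(\xi,-y)^2)$. So $T_\xi$ is comparable to a tube of length $r^{-1}$ and radius $r^{-1/2}$ in the direction $\xi$, and
\begin{equation}\label{ballDelta}
\Delta(\xi,\xi')\approx\frac{r+r'+\vartheta^2}{\min(r,r')}.
\end{equation}

\begin{prop}\label{prop:kakeya}
Every $\Omega$ has overlap exponent $1/2$. If $n\in\{2,3\}$, or if $\Omega=B$ and $(\mathrm K_n)$ holds, then $\Omega$ has overlap exponent $0$.
\end{prop}

\begin{proof}
If $E[\xi]\ne\emptyset$ and $N$ is large, the corresponding set with $2\epsilon$ in place of $\epsilon$ contains a translate of $T_\xi$. The first claim thus follows from Lemma~\ref{lm:twopoint} and Cauchy--Schwarz.

For each $\xi$ in \eqref{overlap}, choose a translate $V=x_V+V_0$ of $V_0=N^\epsilon T_\xi$ with $|E\cap V|\ge\lambda|V|$, where $\lambda=N^{-(n+1)\epsilon}$. It is enough to show that $\sum|V|\lesssim N^\gamma|E|$.

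Let $n\in\{2,3\}$. If $V$ lies in a convex set $W$, then $C_\xi\subset N^{-\epsilon}(W-W)$. Lemma~\ref{lm:geom}(c) therefore gives
\begin{equation}\label{packing}
\sum_{V\subset W}|V|\lesssim|W|.
\end{equation}
Using \eqref{centre}, we make a linear change of variables, split into $O(\log N)$ classes, and dilate. We may then assume that each $V_0$ has circumradius in $[1,3]$ and contains $\delta B$, where $\delta=c/N$. If $n=2$, we replace $E$ and each $V$ by their products with $[-1,1]$, which preserves \eqref{packing}. So let $n=3$.

Let $e$ be a longest vector in $V_0$. Choose $x\in x_V+4V_0$ and $z\in e+\frac12V_0$ uniformly and independently, and let $\mathsf T$ be the $\delta$-tube with centre $x$ and direction $z$. Since $\mathsf T-x\subset3V_0$, we have $\mathbb E|E\cap\mathsf T|\gtrsim\lambda|\mathsf T|$. Let $\mathbb T$ consist of $\lceil\delta^{-2}|V|\rceil$ independent tubes of this kind for each $V$. Then $\sum|\mathsf T|\approx\sum|V|$, and $\sum|E\cap\mathsf T|\gtrsim\lambda\sum|\mathsf T|$ with probability $\gtrsim\lambda$.

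Let $W$ be a box that can contain a tube coming from $V$, and put
\[
V_1=(W-W)\cap V_0,\qquad \theta=|V_1|/|V_0|\gtrsim\delta^3.
\]
If $\mathsf T\subset W$, then $z\in CV_1$ and $x$ lies in a fixed translate of $CV_1$. This has probability $O(\theta^2)$. On the other hand, $V_1\supset c\theta V_0$ by symmetry and convexity. So $V$ lies in the box obtained from $W$ by multiplying its two shorter sides by $C/\theta$ and its longest side, which is $\gtrsim1$, by $C$. By \eqref{packing}, the sets $V$ with a given dyadic value of $\theta$ have total volume $O(\theta^{-2}|W|)$. Hence the expected number of tubes in $W$ is $O(\delta^{-2}|W|\log N)$.

The first condition in \eqref{WZ} need only be tested on convex sets of bounded diameter near the sets $V$, and hence, up to a constant, on $N^{O(1)}$ fixed boxes. By Chernoff's inequality, outside an event of probability $O(N^{-1})$, we have $\sum_{\mathsf T\subset W}|\mathsf T|\lesssim|W|\log N$ for all convex $W$. For small $\epsilon$ and large $N$, some choice of $\mathbb T$ thus satisfies \eqref{WZ}, and the claim follows.

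Finally, let $\Omega=B$. The $O(1)$ points with $|\xi|<1/2$ may be ignored. By \eqref{ballDelta}, the others split into $O(\log N)$ classes in which $1-|\xi|\approx r$ and the directions are $r^{1/2}$-separated and lie in a cap of radius $O(\varrho)$, where $\varrho=\min(1,(Nr)^{1/2})$. Stretch by $\varrho^{-1}$ orthogonally to the axis of the cap, and dilate. The sets $V$ become comparable to $\delta$-tubes with $c\delta$-separated directions, where $\delta=r^{1/2}/\varrho\ge N^{-1/2}$. If $\delta\ge N^{-\gamma/2n}$, there are $O(N^{\gamma/2})$ of them and the bound is trivial. Otherwise $(\mathrm K_n)$ applies once $\epsilon$ is small.
\end{proof}

\section{Boundary-weighted Fourier inequalities for bounded convex sets}\label{sec:general}

From now on $f\in\F^{-1}C_c^\infty(\Omega)$ and $\|f\|_q=1$. This suffices, since $\F^{-1}C_c^\infty(\Omega)$ is dense in $\PW^q(\Omega)$ \cite[Lemma 2.6]{BP}. For $r\ge q$ put
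\[
a_\xi(r)=|T_\xi|^{1/q-1/r}\|f_\xi\|_r.
\]
By Young's inequality, $a_\xi(r)\lesssim1$.

\begin{prop}\label{prop:cluster}
There is $b=b(n,q)$ with the following property. For an $N$-system $X$ with centre $o$, put
\[
g=\mathcal P_of,\qquad Y=\{|g|^q>N^{-b}|T_o|^{-1}\},\qquad I=N^{-1}+\int_Y|g|^q\le2.
\]
Then, for every $\gamma>0$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sum_{X}a_\xi(2)^q\lesssim N^\gamma(\#X)^{\beta(1-q/2)}I$, if $\Omega$ has overlap exponent $\beta$;
\item $\sum_{X}a_\xi(4/3)^{4/3}\lesssim N^\gamma I$, if $q=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Dilate so that $|T_o|=1$. Then $|T_\xi|\lesssim N^n$ on $X$, while $\|g\|_q\le1$ and $\|g\|_\infty\lesssim1$ by \eqref{jensen}. By \eqref{centre}, $\hat f_\xi$ is the product of $\hat g$ with a bump at $\xi$.

Let $\lambda_0=N^{-b_0}$ with $b_0=b_0(n,q)$ large. For $\lambda=2^j\lambda_0$, $j\ge0$, let $E_\lambda=\{|g|>\lambda\}$. Only $O(\log N)$ of these sets are nonempty. If $b$ is large enough, then $|E_\lambda|\le\lambda^{-q}I$ and
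\[
\int_{E_\lambda^c}|g|^2\le\lambda^{2-q}\int_Y|g|^q+N^{-b(2-q)/q}\le\lambda^{2-q}I.
\]
Theorem~\ref{thm:orth}, applied to $g$ with $A$ large, therefore gives
\begin{equation}\label{level}
\sum_\xi\int_{E_\lambda[\xi]^c}|f_\xi|^2\lessapprox\lambda^{2-q}I.
\end{equation}
For each $\xi$, split $\R^n$ into $E_{\lambda_0}[\xi]^c$ and the sets $W_{\xi,\lambda}=E_\lambda[\xi]\setminus E_{2\lambda}[\xi]$. If $b_0$ is large, \eqref{level} shows that the first set contributes $O(N^{-1})$ to the sums in (a) and (b); for (b) we interpolate with $\|f_\xi\|_1\lesssim1$.

For (a), H\"older's inequality, \eqref{overlap} and \eqref{level} give
\begin{align*}
\sum_\xi|T_\xi|^{1-q/2}\|f_\xi\|^q_{L^2(W_{\xi,\lambda})}
&\lessapprox\bigl(N^{\gamma}(\#X)^\beta\lambda^{-q}I\bigr)^{1-q/2}(\lambda^{2-q}I)^{q/2}\\
&\le N^{\gamma/2}(\#X)^{\beta(1-q/2)}I.
\end{align*}
For (b), we use Lemma~\ref{lm:twopoint} instead:
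\[
\sum_\xi|T_\xi|^{1/3}\int_{W_{\xi,\lambda}}|f_\xi|^{4/3}
\le\Bigl(\sum_\xi|T_\xi||E_\lambda[\xi]|\Bigr)^{1/3}\Bigl(\sum_\xi\int_{W_{\xi,\lambda}}|f_\xi|^2\Bigr)^{2/3}
\lessapprox I^{4/3}.
\]
It remains to sum over $\lambda$ and to take $\epsilon$ small.
\end{proof}

Fix a maximal set $X_\Omega\subset\Omega$ with $\Delta\ge2$ between distinct points, and bumps $\chi_\xi$ equal to $1$ on $\{\Delta(\xi,\cdot)\le4\}$. The sets $\{\Delta(\xi,\cdot)<2\}$ cover $\Omega$ with bounded overlap. Each has volume $\approx|T_\xi|^{-1}$, and $\omega_\Omega\approx|T_\xi|^{-1}$ on it. Hence
\begin{equation}\label{count}
\int_\Omega\omega_\Omega^{t-1}\approx\sum_{\xi\in X_\Omega}|T_\xi|^{-t},\qquad t\in\R,
\end{equation}
and, by H\"older's inequality,
\begin{equation}\label{discrete}
\int_\Omega|\hat f|^p\omega_\Omega^{-d}\lesssim\sum_{\xi\in X_\Omega}|T_\xi|^{d-d_c}a_\xi(2)^p,\qquad p\le2.
\end{equation}

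The next lemma is the argument of \cite[Theorem 3.5]{BP}, applied to all scales at once.

\begin{lm}\label{lm:nec}
If $p<q$ and \eqref{main} holds, then $\omega_\Omega^{t-1}\in L^1(\Omega)$ for $t=(d_c-d)q/(q-p)$.
\end{lm}

\begin{proof}
For $\xi\in X_\Omega$, let $\hat\varphi_\xi$ be a multiple of a standard bump supported in $\{\Delta(\xi,\cdot)<\sqrt2\}$, with $\|\varphi_\xi\|_q=1$. These supports are disjoint, and $\int|\hat\varphi_\xi|^p\omega_\Omega^{-d}\approx|T_\xi|^{d-d_c}$. Apply \eqref{main} to finite sums $\sum c_\xi\varphi_\xi(\cdot-x_\xi)$, and let the points $x_\xi$ move far apart. This gives $\sum|c_\xi|^p|T_\xi|^{d-d_c}\lesssim\|c\|_{\ell^q}^p$. By duality $\sum|T_\xi|^{-t}<\infty$, and \eqref{count} applies.
\end{proof}

Define $p_\beta$ by $1/p_\beta=(1-\beta)/q+\beta/2$. Thus $p_0=q$ and $p_{1/2}=4q/(q+2)>q$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The failure for $d>d_*$ follows from \eqref{nec} and Lemma~\ref{lm:nec}.

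For the converse we let constants depend on $\Omega$. Let $\beta\in\{0,1/2\}$ be an overlap exponent given by Proposition~\ref{prop:kakeya}. Since $\Lambda_\xi\supset cB$, convexity gives $\Lambda_\xi\subset C|T_\xi|B$. So $X_\Omega$ splits into $N$-systems $X_N$, $N=1,2,4,\dots$, on which $|T_\xi|\approx N$. By Proposition~\ref{prop:cluster}(a), applied to subsets of $X_N$, the $k$th largest of the numbers $a_\xi(2)$, $\xi\in X_N$, is $O(N^\gamma k^{-1/p_\beta})$. As $\gamma$ is arbitrary and $\#X_N\lesssim N^{2n}$,
\[
\sum_{X_N}a_\xi(2)^p\lesssim N^\gamma,\qquad p\ge p_\beta.
\]
If $\beta=0$ and $p<q$, then H\"older's inequality and \eqref{count} give
\[
\sum_{X_N}a_\xi(2)^p\lesssim N^\gamma(\#X_N)^{1-p/q}\lesssim N^{2\gamma+(1-s(\Omega))(1-p/q)}.
\]
In both cases \eqref{discrete} yields \eqref{main} for $p\le2$ and $d<d_*$. Since $d_c$ is affine in $p$, the range $2<p\le q'$ follows from the case $p=2$, H\"older's inequality, and $\|\hat f\|_{q'}\lesssim1$.
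\end{proof}

\section{The critical inequalities for the ball}\label{sec:ball}

For the ball, the factor $N^\gamma$ can be removed. We use a decomposition into sparse clusters, modelled on Tao's $\epsilon$-removal argument \cite{Ta}.

Apart from finitely many points, $X_B$ is covered by finitely many convex caps $\Gamma=\{\xi\in B:\xi\cdot e>3/4\}$, $|e|=1$. Within such a cap, distant points have very different bodies $T_\xi$.

\begin{lm}\label{lm:distort}
For $\xi,\xi'\in\Gamma$,
\[
(|T_\xi||T_{\xi'}|)^{1/2}\|P_\xi*P_{\xi'}\|_\infty\lesssim\Delta(\xi,\xi')^{-1/6}.
\]
\end{lm}

\begin{proof}
By \eqref{kernel}, $\|P_\xi*P_{\xi'}\|_\infty\le\int e^{-\|\eta\|_\xi-\|\eta\|_{\xi'}}d\eta\approx|T_\xi+T_{\xi'}|^{-1}$. In the notation of \eqref{ballDelta}, we have $\vartheta<\pi/2$, and we may assume that $r\ge r'$. As $T_{\xi'}$ contains a segment of length $\gtrsim1/r$ in the direction $\xi'$,
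\[
|T_\xi+T_{\xi'}|\gtrsim\vartheta r^{-1/2}|T_\xi|,\qquad |T_\xi+T_{\xi'}|\ge|T_{\xi'}|\gtrsim(r/r')|T_\xi|.
\]
Thus $R=|T_\xi+T_{\xi'}|^2/(|T_\xi||T_{\xi'}|)$ satisfies $R\gtrsim\vartheta r^{-1/2}$ and $R\gtrsim r/r'$. By \eqref{ballDelta}, $\Delta(\xi,\xi')\lesssim R^3$.
\end{proof}

\begin{prop}\label{prop:removal}
Let $\Omega=B$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $B$ has overlap exponent $\beta\in\{0,1/2\}$, then $\sum_{X_B}a_\xi(2)^p\lesssim1$ for $p>p_\beta$.
\item If $q=1$, then $\sum_{X_B}a_\xi(4/3)^p\lesssim1$ for $p>4/3$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $a_\xi$ for the sequence in question. Proposition~\ref{prop:cluster} reads
\begin{equation}\label{common}
\sum_Xa_\xi^s\lesssim N^\gamma(\#X)^\kappa I,
\end{equation}
where $s/(1-\kappa)$ equals $p_\beta$ in case (a) and $4/3$ in case (b). Let $\Theta\subset X_B\cap\Gamma$ consist of $m\ge2$ points at which $a_\xi>\lambda$. Since $a_\xi\lesssim1$, it suffices to prove that
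\begin{equation}\label{weak}
\lambda^s\lesssim m^{\kappa-1+\gamma_0}\qquad\text{for every }\gamma_0>0.
\end{equation}

Let $J$ be a large integer, $L=12b+8$, and $\rho_j=m^{L^j}$. Let $m_j(\xi)$ count the points $\xi'\in\Theta$ with $\Delta(\xi,\xi')\le\rho_j$. Since $1\le m_j(\xi)\le m$, each $\xi\in\Theta$ satisfies $m_{j+1}(\xi)\le m^{1/J}m_j(\xi)$ for some $0\le j<J$. Fix a $j$ that works for at least $m/J$ points. Among these points, choose a maximal family $\{\xi_i\}$ with $\Delta(\xi_i,\xi_l)>\rho_{j+1}$ for $i\ne l$. Put $\rho=\rho_j$ and
\[
X_i=\{\xi\in\Theta:\Delta(\xi,\xi_i)\le\rho\}.
\]
By maximality,
\begin{equation}\label{many}
m/J\le\sum_im_{j+1}(\xi_i)\le m^{1/J}\sum_i\#X_i.
\end{equation}

Each $X_i$ is an $N$-system with $N=\rho^2$. Let $o_i$, $Y_i$, $I_i$ be as in Proposition~\ref{prop:cluster}; then $|Y_i|\le N^b|T_{o_i}|$. By convexity, $o_i\in\Gamma$ and $\Delta(o_i,\xi_i)\le\rho$, so $\Delta(o_i,o_l)\ge\rho^{L-2}$ for $i\ne l$. Consider the contractions $U_iu=\one_{Y_i}(P_{o_i}*u)$ on $L^2$. For $i\ne l$, Lemma~\ref{lm:distort} gives
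\[
\|U_iU_l^*\|\le(|Y_i||Y_l|)^{1/2}\|P_{o_i}*P_{o_l}\|_\infty\lesssim\rho^{2b-(L-2)/6}=\rho^{-1}\le m^{-1}.
\]
There are at most $m$ indices, so $\sum_i\|U_iu\|_2^2\lesssim\|u\|_2^2$ by Schur's test. Take $u=|f|^{q/2}$. By \eqref{jensen}, $|\mathcal P_{o_i}f|^{q/2}\le P_{o_i}*u$, and therefore
\[
\sum_iI_i\le\frac mN+\sum_i\|U_iu\|_2^2\lesssim1.
\]
Summing \eqref{common} over the systems $X_i$ and using \eqref{many}, we obtain
\[
\lambda^sm^{1-1/J}\lesssim Jm^{\kappa+2\gamma L^J}.
\]
Choosing first $J$ large and then $\gamma$ small proves \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ball} and~\ref{thm:alln}]
By Proposition~\ref{prop:removal}(a) and \eqref{discrete}, the $(p,q,d_c)$ inequality holds for $p_\beta<p\le2$. As before, H\"older's inequality extends it to $p\le q'$, and smaller values of $d$ follow because $\omega_B$ is bounded. By Proposition~\ref{prop:kakeya} we may always take $\beta=1/2$, which proves Theorem~\ref{thm:alln}.

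Under $(\mathrm K_n)$ we may take $\beta=0$, which gives the range (i). The proof of Theorem~\ref{thm:general} used the dimension only through $\beta=0$, so it gives the range (ii), namely $p\le q$ and $d<d_*$.

It remains to exclude all other triples. For $p>q$ this is \eqref{nec}. For $p=q$, the $(q,q,d_c)$ inequality fails by \cite[Theorem 1.4]{BP}. For $p<q$ we use Lemma~\ref{lm:nec}, noting that $\omega_B^{t-1}\in L^1(B)$ only if $t>(n-1)/(n+1)$.
\end{proof}

\section{Schatten class Hankel operators}\label{sec:hankel}

For a distribution $\hat\phi$ in $2B$, the Hankel operator $\mathrm H_\phi$ on $\PW^2(B)$ is given by
\[
\widehat{\mathrm H_\phi f}(\xi)=\int_B\hat\phi(\xi+\eta)\hat f(\eta)\,d\eta,\qquad \xi\in B.
\]
It has a \emph{bounded symbol} if $\hat\phi$ agrees in $2B$ with the Fourier transform of a bounded function.

We use the Besov decomposition of \cite[Section 2]{BP}, written with a single index. It consists of functions $\varphi_i$ with $\|\varphi_i\|_1\lesssim1$, whose Fourier transforms form a partition of unity in $B$. Each $\hat\varphi_i$ is supported in a parallelepiped
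\[
Q_i\subset\{\xi:\|\xi-\zeta_i\|_{\zeta_i}\le1/5\},\qquad |Q_i|\approx\omega_B(\zeta_i),
\]
and the sets $Q_i$ have bounded overlap. By \cite[Lemma 7.2]{BP}, every Hankel operator in $S^p(\PW^2(B))$ has a bounded symbol provided that $\PW^1(B)\hookrightarrow B^{-1/p}_{p',p'}(B)$, that is,
\begin{equation}\label{besov}
\sum_i\bigl(|Q_i|^{-1/p}\|f*\varphi_i\|_{p'}\bigr)^{p'}\lesssim\|f\|_1^{p'},\qquad f\in\F^{-1}C_c^\infty(B).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:nehari}]
The Schatten classes increase with $p$, so we may assume that $1<p<4$. Let $q=1$ and $\|f\|_1=1$. For each $i$, choose $\xi\in X_B$ with $\Delta(\xi,\zeta_i)<2$. Then $Q_i\subset\{\Delta(\xi,\cdot)\le4\}$ and $|Q_i|\approx|T_\xi|^{-1}$. By bounded overlap, each $\xi$ is chosen $O(1)$ times. Since $f*\varphi_i=f_\xi*\varphi_i$ and $p'>4/3$, Bernstein's inequality gives
\[
|Q_i|^{-1/p}\|f*\varphi_i\|_{p'}\lesssim|T_\xi|^{1/p}\|f_\xi\|_{p'}\lesssim|T_\xi|^{1/4}\|f_\xi\|_{4/3}=a_\xi(4/3).
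\]
Hence \eqref{besov} follows from Proposition~\ref{prop:removal}(b).
\end{proof}

\end{document}
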